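\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem*{miranda}{Poincar\'e--Miranda Theorem}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb{C}}

\title{A Short Proof of the Equilateral Triangle Criterion for Quasiconformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with an explicit constant, of the theorem of Ackermann, Ha\"{\i}ssinsky and Hinkkanen that a planar homeomorphism which boundedly distorts the vertices of equilateral triangles is quasiconformal.
\end{abstract}

\maketitle

\section{Introduction}

The metric definition of quasiconformality compares the behavior of a mapping in all directions issuing from a point. This note concerns the fact that it is enough to compare directions which are $\pi/3$ apart. We begin by recalling the definition.

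\begin{definition}\label{def:metric}
Let $f:U\to V$ be a homeomorphism of domains in $\CC$. For $z\in U$ and $0<r<\dist(z,\CC\setminus U)$, put
$$M(z,r)=\max_{|w-z|=r}|f(w)-f(z)|\quad\text{and}\quad m(z,r)=\min_{|w-z|=r}|f(w)-f(z)|.$$
We call $f$ quasiconformal if $\limsup_{r\to0}M(z,r)/m(z,r)$ is a bounded function of $z\in U$.
\end{definition}

Given a closed triangle $T\subset U$ with vertices $v_1,v_2,v_3$, write
$$\sk(f(T))=\frac{\max_{j\ne k}|f(v_j)-f(v_k)|}{\min_{j\ne k}|f(v_j)-f(v_k)|}.$$
Hubbard \cite{Hub} proved that $f$ is quasiconformal if this quantity is bounded over the triangles whose longest side is at most $\sqrt{7/3}$ times their shortest, and he asked whether equilateral triangles alone would do. Aramayona and Ha\"{\i}ssinsky \cite{AH} showed that they do when the bound is close to $1$. Ackermann, Ha\"{\i}ssinsky and Hinkkanen \cite[Theorem 1]{AHH} settled the question, and Ackermann and Fletcher \cite{AF} later adapted their argument to hyperbolic triangles.

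We give a new proof of the theorem of \cite{AHH}, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $f:U\to V$ be a homeomorphism of domains in $\CC$, and let $\sigma\ge1$. Suppose that $\sk(f(T))\le\sigma$ for every closed equilateral triangle $T\subset U$. Then
$$M(z,r)\le\sigma^3(1+2\sigma)^4\,m(z,r)$$
whenever $z\in U$ and $0<r<\dist(z,\CC\setminus U)$. Consequently $f$ is quasiconformal.
\end{theorem}

The proof in \cite{AHH} first shows that the image of an equilateral triangle contains a disk of definite size. It does so by means of chains in a tiling by $2^{18}$ triangles, a modification of a curve near its end points, and estimates of angles. These steps are replaced here by one observation about sums of sets, which is applied four times. Apart from point-set topology, the only outside result we use is the intermediate value theorem for a square. As a by-product, our constant is at most $81\sigma^7$, whereas the one that can be read off from \cite{AHH}, which was not meant to be optimal, exceeds $\sigma^{2^{19}}$.

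\section{Proof of the Main Theorem}

Our notation is as follows.
\begin{enumerate}
\item $D_r$ is the closed disk $\{w\in\CC:|w|\le r\}$.
\item $\omega=e^{i\pi/3}$, so that $\omega+\bar\omega=1$ and $\omega^2=-\bar\omega$.
\item For $E\subset\CC$ and $c\in\CC$, we write $cE=\{cu:u\in E\}$ and $E+E=\{u+v:u,v\in E\}$.
\item A path is a continuous map of a compact interval into $\CC$. We use the same letter for a path and for its image.
\end{enumerate}

The idea is to start from a path on which $|f|$ is small and to spread this bound over a disk by rotating and adding. Two propositions make this possible. The first says that the bound survives addition.

\begin{proposition}\label{prop:sum}
Let $f$ be as in Theorem \ref{thm:main}, with $D_2\subset U$, and let $E\subset D_2$ satisfy $\omega E=E$. If $|f|\le A$ on $E$, then $|f|\le(1+2\sigma)A$ on $(E+E)\cap D_2$.
\end{proposition}

The second, which does not involve $f$, says that two additions produce a disk.

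\begin{proposition}\label{prop:disk}
Let $X\subset D_1$ contain a path from $0$ to $1$ and satisfy $\omega X=X$. If $Y=X+X$, then $D_{1/2}\subset Y+Y$.
\end{proposition}

We postpone their proofs to Sections \ref{sec:sum} and \ref{sec:disk} and deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Composing $f$ with similarities affects neither the hypothesis nor the conclusion, so we may take $z=0$, $r=2$ and $f(0)=0$. Put $m=m(0,2)>0$ and choose $b\in\partial D_2$ with $|f(b)|=m$.

The open disk of radius $m$ about $0$ meets the compact set $f(D_2)$ and misses its boundary $f(\partial D_2)$. Hence $D_m\subset f(D_2)$, and $t\mapsto f^{-1}(tf(b))$, $0\le t\le1$, is a path from $0$ to $b$ on which $|f|\le m$. Stop this path when it first reaches the unit circle, and call the result $\gamma$. Then $\gamma\subset D_1$, and after precomposing $f$ with a rotation we may assume that $\gamma$ ends at $1$. Set
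$$X=\bigcup_{k=-2}^{3}\omega^k\gamma\subset D_1\qquad\text{and}\qquad Y=X+X\subset D_2.$$
For $u\in D_1\setminus\{0\}$, the points $0,u,\omega^{\pm1}u$ span an equilateral triangle in $D_1$, so $|f(\omega^{\pm1}u)|\le\sigma|f(u)|$. Therefore $|f|\le\sigma^3m$ on $X$.

The four sets $X$, $Y$, $D_{1/2}$ and $D_1$ lie in $D_2$ and are invariant under multiplication by $\omega$. Moreover
$$X+X=Y,\qquad Y+Y\supset D_{1/2},\qquad D_{1/2}+D_{1/2}=D_1,\qquad D_1+D_1=D_2,$$
the inclusion being Proposition \ref{prop:disk}. Applying Proposition \ref{prop:sum} to these four sets in turn gives $|f|\le(1+2\sigma)^4\sigma^3m$ on $D_2$. In particular, $M(0,2)\le\sigma^3(1+2\sigma)^4\,m(0,2)$.
\end{proof}

\section{Proof of Proposition \ref{prop:sum}}\label{sec:sum}

We exhibit each point of $E+E$ as a vertex of an equilateral triangle whose other two vertices lie in $E$.

\begin{proof}
Let $w=u+v\in D_2$ with $u,v\in E$. The points $p=\bar\omega u$ and $q=\omega v$ belong to $E$, and
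$$\omega(w-p)=\omega(\omega u+v)=q-p.$$
Thus $p,q,w$ either coincide or span an equilateral triangle, which lies in $D_2\subset U$ by convexity. In both cases $|f(w)-f(p)|\le\sigma|f(q)-f(p)|\le2\sigma A$, and so $|f(w)|\le(1+2\sigma)A$.
\end{proof}

\section{Proof of Proposition \ref{prop:disk}}\label{sec:disk}

We use the classical intermediate value theorem for a square; see for instance \cite{Kul}.

\begin{miranda}
Let $g,h:[-1,1]^2\to\mathbb{R}$ be continuous. If $g(-1,t)<0<g(1,t)$ and $h(s,-1)<0<h(s,1)$ for all $s,t\in[-1,1]$, then $g$ and $h$ have a common zero.
\end{miranda}

\begin{proof}[Proof of Proposition \ref{prop:disk}]
Since $-X=\omega^3X=X$, there is a path in $X$ from $-1$ to $1$. Its translates by $-1\in X$ and by $1\in X$ lie in $Y$ and run from $-2$ to $0$ and from $0$ to $2$. Joining them, and recalling that $X\subset D_1$, we get a path $\Gamma:[-1,1]\to Y$ with
$$\Gamma(\pm1)=\pm2\qquad\text{and}\qquad|\im\Gamma|\le1.$$

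Given $w\in D_{1/2}$, put $G(s,t)=\Gamma(s)+\omega\Gamma(t)-w$, and let $g=-\im(\bar\omega G)$ and $h=\im G$. Then
$$g(\pm1,t)=\pm\sqrt3-\im\Gamma(t)+\im(\bar\omega w),\qquad h(s,\pm1)=\pm\sqrt3+\im\Gamma(s)-\im w.$$
As $\sqrt3>1+\frac12$, each expression has the sign of its first term. Hence $g$ and $h$ have a common zero $(s,t)$. There both $G$ and $\bar\omega G$ are real, which forces $G=0$. Since $\omega Y=Y$, we conclude that $w=\Gamma(s)+\omega\Gamma(t)\in Y+Y$.
\end{proof}

\section{Acknowledgments}

Several ingredients above come from \cite{AHH}: pulling back a shortest segment and rotating the resulting path, estimating $f$ at one vertex of a triangle from the other two at the cost of a factor $1+2\sigma$, and finding such a triangle through the crossing of two curves. What this note adds is the use of sums of rotation-invariant sets to organize them.

Sums of curves have been studied in other contexts. Kleptsyn showed that the sum of two nonconstant planar paths has interior unless they lie in parallel lines; see \cite[Theorem 3.8]{HS}. Banakh, Jab\l o\'nska and Jab\l o\'nski \cite{BJJ} proved a corresponding result for continua in $\mathbb{R}^n$ and applied it to additive and mid-convex functions that are bounded above on a continuum. They too lengthen the continua by translation and then apply a theorem of Poincar\'e--Miranda type, and Proposition \ref{prop:disk} should be regarded as an explicit planar variant of the claim in the proof of \cite[Theorem 4]{BJJ}.

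\end{document}
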